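\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bit}{\{0,1\}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\GHD}{\mathrm{GHD}}
\newcommand{\eGHD}{\overline{\GHD}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{Tight Bounds on the Communication Complexity of\\ Permutation-Invariant Functions}
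\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial function $f:\bit^n\times\bit^n\to\{0,1,?\}$ is permutation-invariant if its value is unchanged when the same permutation is applied to the coordinates of both inputs. Ghazi, Kamath and Sudan [SODA 2016] determined the randomized communication complexity of such functions up to roughly a fourth power and an additive $O(\log n)$. Later work narrowed the gap to a square, times a logarithmic factor. We close the gap to a \emph{constant factor}. We give an explicit measure $M(f)$, computable in time polynomial in $n$, such that the information complexity and the randomized communication complexity of $f$ both lie between $\Omega(M(f))$ and $O(M(f)+\log n)$. We also determine the complexity of {\sc Gap-Hamming-Distance} up to a constant factor, with no additive term, for all weights, thresholds and gaps. This answers a question of the same authors. The main tool is a smoothness theorem for sums of small communication gadgets, which extends a Fourier argument of Rao and Yehudayoff to non-product distributions.
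\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In Yao's model of communication~\cite{Yao79}, Alice holds $\bx\in\bit^n$, Bob holds $\by\in\bit^n$, and they use shared randomness to compute $f(\bx,\by)$ while exchanging few bits. No efficient way is known to read off the cost of this task from a description of an arbitrary $f$. Ghazi, Kamath and Sudan~\cite{GKS16} proposed to do so for \emph{permutation-invariant} functions, those with $f(\bx^\sigma,\by^\sigma)=f(\bx,\by)$ for every permutation $\sigma$ of the coordinates. Such a function has a description of $O(n^3)$ bits, and the class contains {\sc Equality}, {\sc Set-Disjointness} and the many variants of {\sc Hamming-Distance}.

Several members of this class are understood up to constant factors, each by an argument of its own. Examples are disjointness~\cite{KS92,Raz92,BJKS04}, its sparse and lopsided versions~\cite{HW07,Pat11}, {\sc Gap-Hamming-Distance}~\cite{CR12}, its exact version~\cite{RY22}, and $k$-{\sc Hamming-Distance}~\cite{Sag18}. For the class as a whole, the known upper and lower bounds are polynomially far apart. In this work we give one formula that is tight for the whole class.

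\subsection{Tight characterization of Communication Complexity}

Write $\R(f)$ for the randomized communication complexity of $f$ and $\IC(f)$ for its information complexity. The main theorem of~\cite{GKS16} gives a combinatorial measure $m(f)$ with
\[
m(f)\le\IC(f)\le\R(f)\le\widetilde O(m(f)^4)+O(\log n).
\]
Guan, Huang, Yao and Ye~\cite{GHYY24} found a measure $m'(f)$ for which
\[
\Omega(m'(f))\le \R(f)\le O\big(m'(f)^2\log^2n\log\log n+\log n\big).
\]
Huang and Ye~\cite{HY26} recently improved the upper bound to $O(s\log(2+n/s))$, where $s=\min\{n,m'(f)^2\}$, and extended both bounds to every fixed alphabet. To our knowledge these are the best general bounds. Their lower bound also holds for quantum protocols, and it is quadratically loose for classical ones: it gives $\Omega(\sqrt n)$ for disjointness. Their upper bound can be nearly quadratically loose as well, for instance on $k$-{\sc Hamming-Distance}.

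We introduce a measure $M(f)$ (Definition~\ref{def:M}), which is the maximum of an explicit expression over $O(n^4)$ choices, and prove the following. All implied constants in this paper are absolute.

\begin{theorem}\label{thm:main}
For every total or partial permutation-invariant $f:\bit^n\times\bit^n\to\{0,1,?\}$,
\[
\Omega(M(f))\ \le\ \IC(f)\ \le\ \R(f)\ \le\ O(M(f)+\log n).
\]
\end{theorem}

In particular, $\R(f)=O(\IC(f)+\log n)$, and $\R(f)$ can be approximated within a constant factor in polynomial time whenever it exceeds a fixed multiple of $\log n$. The additive term is the same as in~\cite{GKS16}, and it cannot be dropped from our statement. Indeed, if $f$ is the inner product modulo $2$ of the binary expansions of the weights $|\bx|$ and $|\by|$, then $M(f)=0$ and $\R(f)=\Theta(\log n)$.

\subsection{Gap Hamming Distance for all parameters}

In the problem $\GHD^n_{a,b,c,g}$, the inputs have weights $|\bx|=a$ and $|\by|=b$, and the players must tell $\Delta(\bx,\by)\le c-g$ from $\Delta(\bx,\by)\ge c+g$, where $\Delta$ is Hamming distance. In the easier problem $\eGHD^n_{a,b,c,g}$, the distance is promised to equal $c-g$ or $c+g$. The concluding section of~\cite{GKS16} asks for tight bounds for all parameters. We obtain them for both problems.

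\begin{theorem}\label{thm:ghd}
Let $g\ge1$, and suppose that both distances $c-g$ and $c+g$ occur between $n$-bit strings of weights $a$ and $b$. Let $n_1\le n_2\le n_3\le n_4$ be the entries of the matrix
\[
\frac12\begin{pmatrix}a+b-c+g& a-b+c+g\\ b-a+c+g& 2n-a-b-c+g\end{pmatrix},
\]
and let $\rho=n_1/g^2$. Then the information complexity and the randomized communication complexity of both $\GHD^n_{a,b,c,g}$ and $\eGHD^n_{a,b,c,g}$ are $\Theta(M)$, where
\begin{equation}\label{eq:M}
M=n_2\cdot\min\{1,\rho\}\cdot\log_2(2\Lambda),\qquad
\Lambda=\begin{cases}n_3/n_2&\text{if $n_1,n_2$ share a row or a column,}\\
\min\{n_3/n_2,\ \max\{1,\rho\}\}&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

Three special cases show how the formula meets earlier work.
\begin{itemize}
\item For $a=b=c=n/2$ it gives $\Theta(\min\{n,n^2/g^2\})$. This is the bound of Chakrabarti and Regev~\cite{CR12}. The linear bound for the exact problem is due to Rao and Yehudayoff~\cite{RY22}.
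\item For disjointness of sets of sizes $a\le b\le n/3$ it gives $\Theta(a\log(2b/a))$; compare~\cite{HW07,Pat11}.
\item For $a=b=n/2$, $c=k\le n/2$ and $g=1$ it gives $\Theta(k\log(2\min\{k,n/k\}))$. For $k$ below about $\sqrt n$ this is the $k\log k$ bound of Sa\u{g}lam~\cite{Sag18}.
\end{itemize}
Of these lower bounds, our proof uses only the one for ordinary disjointness.

\subsection{Overview of Proofs}

Once the weights are fixed, $f$ depends only on the intersection size $t=|\bx\wedge\by|$. For the lower bound we show that the acceptance probability of a cheap protocol changes slowly with $t$. When the gap $g$ is comparable to $n_1$, reductions from disjointness in the style of~\cite{GKS16} suffice. For smaller gaps we embed $N$ independent copies of a small gadget, each of which contributes $0$ or $1$ to the intersection. We then show that inside a large rectangle, the characteristic function of the sum of these contributions decays like that of a Gaussian. Fourier inversion bounds the difference between neighboring values of $t$.

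The starting point is an idea of Rao and Yehudayoff~\cite{RY22}, who bound the characteristic function of an inner product of independent vectors by exposing one coordinate at a time. Our inputs cannot be independent, since intersections may be rare and the two sets may be nearly complementary. We therefore condition on a suffix of Alice's input and a prefix of Bob's, as in direct sum arguments~\cite{BBCR13}. Two further ingredients make this work. First, we measure the loss in one coordinate along $4$-cycles that contain exactly one intersecting pair. Second, a resampling lemma lets us move around these cycles while failing with only exponentially small probability. Distance $1$ versus distance $3$, which underlies one of our two gadgets, was studied in~\cite{BBG14}, and random walks inside a rectangle are central to~\cite{Sag18}. The recent gap-majority lemma of Sawettamalya and Yu~\cite{SY26} also concerns sums of independent instances. It treats a gap of about a standard deviation, whereas we must compare two exact neighboring values.

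For the upper bound we estimate $t$ once, to the best accuracy that the budget allows. Direct estimation in place of binary search, and the recovery of sampled differences in one batch, also appear in~\cite{HY26}. To lose only a constant factor we use two estimators. The first samples Alice's set and intersects the sample with Bob's set, building on~\cite{HW07,BCK14}. The second applies when the sets are nearly equal or nearly complementary. It hashes them into buckets and compares the bucket counts, without identifying the elements on which they differ.

\subsection{Roadmap of this paper}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:char} defines $M(f)$ and proves Theorems~\ref{thm:main} and~\ref{thm:ghd} from the smoothness theorem, which is proved in Section~\ref{sec:smooth}. Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

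\subsection{Notations and Definitions}

We identify strings with subsets of $[n]$, and $\log$ has base $2$. The \emph{table} of $(\bx,\by)$ is
\[
T=(T_{11},T_{10},T_{01},T_{00}),\qquad T_{ij}=|\{k:x_k=i,\ y_k=j\}|.
\]
We view it as a $2\times2$ matrix whose rows are indexed by Alice's bit. A function is permutation-invariant exactly when it depends only on the table, and we then write $f(T)$ for its value. The \emph{slice} $(a,b)$ consists of the tables with $|\bx|=a$ and $|\by|=b$. These are the nonnegative tables of the form $(t,\,a-t,\,b-t,\,n-a-b+t)$. Any two of them differ by a multiple of
\[
D=(1,-1,-1,1).
\]
Complementing $\bx$, complementing $\by$ and exchanging the players act on the four cells as the symmetries of a square, and do not affect any complexity that we consider. In particular, we may assume $a\le b\le n/2$ within any one slice.

\subsection{Communication Complexity}

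$\R(f)$ is the least worst-case number of bits in a public-coin protocol that errs with probability at most $1/3$ on each input where $f$ is defined. We use three standard protocols.
\begin{description}
\item[Fingerprinting.] Suppose that Bob has a list of at most $L$ candidates which contains a value held by Alice. By sending a random hash of $\lceil\log(L/\delta)\rceil$ bits, she lets him identify the value with error at most $\delta$.
\item[Threshold test~\cite{KOR00}.] For any $w\ge1$, the cases $\Delta(\bx,\by)\le w$ and $\Delta(\bx,\by)\ge2w$ can be distinguished with $O(1)$ bits and error $0.01$.
\item[Rough distance~\cite{AMS99}.] With $O(\log n)$ bits and error $0.02$, the players can find an integer in $[\Delta,2\Delta]$, where $\Delta=\Delta(\bx,\by)$. They average $O(1)$ copies of $(\sum_i\sigma_i(x_i-y_i))^2$, with random signs $\sigma_i$. Each copy has mean $\Delta$ and variance at most $2\Delta^2$.
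\end{description}

\subsection{Information Complexity}

The transcript $\Pi$ of a protocol includes the public coins and the output. Following~\cite{Bra15}, $\IC(f)$ is the infimum, over protocols with error at most $1/3$, of the supremum, over input distributions, of $I(X;\Pi\mid Y)+I(Y;\Pi\mid X)$. We have $\IC(f)\le\R(f)$. Also, if one problem reduces to another by injective maps that the players apply to their own inputs, then the first has information complexity at most that of the second.

\begin{defn}[Cost]
A function $F:\cX\times\cY\to[0,1]$ has \emph{cost at most $C$} if $F=\sum_{\cR}w_\cR\one_\cR$, where $\cR$ ranges over rectangles, $w_\cR\ge0$ and $\sum_\cR w_\cR\le e^C$.
\end{defn}

This property is preserved by averaging and by composition with maps applied separately to the two inputs. The next statement is the case $\eps=1/3$, $\delta=1/100$ of the theorem that information complexity dominates the relaxed partition bound.

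\begin{theorem}[{\cite[Theorem 1.1 and Definition 3.2]{KLLRX15}}]\label{thm:kllrx}
Let $f$ be a partial Boolean function and $\mu$ a distribution on its domain. There are functions $F_0,F_1$ of cost $O(\IC(f)+1)$ such that $F_0+F_1\le1$ on all inputs, including those outside the domain, and $\E_\mu[F_{f(X,Y)}(X,Y)]\ge0.63$.
\end{theorem}

\begin{cor}\label{cor:F}
If $f$ is permutation-invariant, $f(T)=0$ and $f(T')=1$, then there is a permutation-invariant $F$ of cost $O(\IC(f)+1)$ with $F(T')-F(T)\ge1/4$.
\end{cor}
\begin{proof}
Let $\mu$ be the even mixture of the uniform distributions on inputs with tables $T$ and $T'$. Let $F$ be the average of $F_1$ over all permutations of the coordinates. Then $\frac12(1-F(T))+\frac12F(T')\ge0.63$.
\end{proof}

\subsection{Some Useful Communication Problems}

For distinct tables $T,T'$ in one slice, let $f_{T,T'}$ be $0$ on $T$, $1$ on $T'$, and undefined elsewhere. Up to negation, these are exactly the problems $\eGHD^n_{a,b,c,g}$, with $g=|T_{11}-T'_{11}|$. In {\sc Unique-Disjointness} on $k$ bits, the players hold $u,v\in\bit^k$ with $|u\wedge v|\le1$ and must compute $|u\wedge v|$.

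\begin{theorem}[\cite{BJKS04}; see also {\cite[Section 2]{GKS16}}]\label{thm:udisj}
{\sc Unique-Disjointness} on $k$ bits has information complexity $\Omega(k)$.
\end{theorem}

Our reductions use the following \emph{blow-up}, as in~\cite{GKS16}. Let $U,V$ be tables and $r\ge1$ an integer with $rV\le U$ entrywise. The players repeat every coordinate $r$ times and append a fixed pair of strings with table $U-rV$. This turns an input with table $V+sD$ into one with table $U+rsD$.

\section{Tight Characterization of Information Complexity}\label{sec:char}

\subsection{Overview of proof}

We first define $M(f)$ and state a lower bound for $f_{T,T'}$ together with two estimation protocols. A short comparison lemma shows that the better of the two protocols always matches the lower bound, and both theorems follow. The lower bound and the protocols are established in Section~\ref{sec:ghd}.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:ghd}}

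\begin{defn}[Measure $M(f)$]\label{def:M}
Let $T\ne T'$ be tables in the same slice. Let $g=|T_{11}-T'_{11}|$, let $T^*$ be the entrywise maximum of $T$ and $T'$, let $n_1\le n_2\le n_3\le n_4$ be its entries, and let $\rho=n_1/g^2$. Define $\Lambda$ and $M(T,T')$ by~\eqref{eq:M}. The pair is \emph{aligned} if $n_1$ and $n_2$ share a row or a column of $T^*$, and \emph{diagonal} otherwise. For a permutation-invariant $f$, set
\[
M(f)=\max\{M(T,T'):\ T,T'\text{ lie in the same slice},\ f(T)=0,\ f(T')=1\},
\]
with $M(f)=0$ if there is no such pair.
\end{defn}

If $n_2=n_3$ then $\Lambda=1$ in both cases, so ties can be broken arbitrarily. Every entry of $T^*$ is at least $g$, so $M(T,T')\ge n_2\min\{1,\rho\}\ge1$. For the two tables with distances $c\pm g$, the matrix $T^*$ is the one in Theorem~\ref{thm:ghd}.

\begin{lem}[Lower bound]\label{lem:lower}
$\IC(f_{T,T'})=\Omega(M(T,T'))$ for all distinct $T,T'$ in the same slice.
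\end{lem}

In the next two lemmas, $A_0=10^5$ and both players know the weights of both inputs. The protocols do not depend on $\rho$, and their communication bounds hold on every input.

\begin{lem}[First estimator]\label{lem:est1}
Let $|\bx|=a$, $|\by|=b$ with $1\le a\le b$, and let $t=|\bx\wedge\by|$. For every $k\ge\log(2b/a)$ there is a protocol with $O(k)$ bits whose output $\hat t$ has the following property. If $\rho>0$ and
\[
k\ge A_0\,a\min\{1,\rho\}\log(2b/a),
\]
then $|\hat t-t|\le\frac1{10}\sqrt{\min\{t,a-t\}/\rho}$ with probability at least $0.9$.
\end{lem}

\begin{lem}[Second estimator]\label{lem:est2}
Let $|\bx|=a\le|\by|$, let $1\le w\le a$ be a known integer with $\Delta(\bx,\by)\le w$, and let $u=|\bx\setminus\by|$. For every integer $k\ge1$ there is a protocol with $O(k)$ bits whose output $\hat u$ has the following property. If $\rho>0$ and
\[
k\ge A_0\,w\min\{1,\rho\}\log\big(2\min\{a/w,\max\{1,\rho\}\}\big),
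\]
then $|\hat u-u|\le\frac1{10}\sqrt{u/\rho}$ with probability at least $0.9$.
\end{lem}

\begin{lem}[Comparison]\label{lem:compare}
Let $1\le a\le b\le n/2$, and let $T,T'$ be tables in the slice $(a,b)$ with intersection sizes $t_-<t_+$, in either order. Then $n_1=\min\{t_+,a-t_-\}$ and $n_2\le a$. Moreover:
\begin{enumerate}
\item[(i)] If $n_2\ge a/8$, then $a\min\{1,\rho\}\log(2b/a)=O(M(T,T'))$.
\item[(ii)] If $1\le w\le\min\{a,4n_2\}$, then $w\min\{1,\rho\}\log(2\min\{a/w,\max\{1,\rho\}\})=O(M(T,T'))$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $T^*=(t_+,\,a-t_-,\,b-t_-,\,n-a-b+t_+)$. The entries of the first row are at most $a$, and $T^*_{00}\ge T^*_{11}$, $T^*_{01}\ge T^*_{10}$. This gives the claims on $n_1$ and $n_2$. Each row sums to at least $a$, so $n_3\ge a/2$.

Part (i) is immediate if $b<2a$. If $b\ge2a$, both entries of the second row are at least $b-a\ge b/2\ge a$. The pair is then aligned with $\Lambda\ge b/(2a)$, so $\log(2\Lambda)\ge\frac12\log(2b/a)$.

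For (ii), note that $\Lambda\ge\min\{n_3/n_2,\max\{1,\rho\}\}$ in both cases. Since $a\le2n_3$ and $4n_2/w\ge1$, we get $\min\{a/w,\max\{1,\rho\}\}\le(4n_2/w)\Lambda$. Finally,
\[
w\log(4n_2/w)+w\log(2\Lambda)\le8n_2\log(2\Lambda).\qedhere
\]
\end{proof}

We will apply Lemma~\ref{lem:est2} as follows. Suppose $a\le b\le n/2$, and $\tilde\by\in\{\by,\overline{\by}\}$ satisfies $\Delta(\bx,\tilde\by)\le w<a$. Then $|\tilde\by|\ge a$, so $u=|\bx\setminus\tilde\by|\le w/2<a/2$. Also $u$ equals $a-t$ or $t$, according to the choice of $\tilde\by$. Hence $u=\min\{t,a-t\}$, and an estimate of $u$ gives an estimate of $t$. So both estimators give the same guarantee,
\begin{equation}\label{eq:guar}
|\hat t-t|\le\tfrac1{10}\sqrt{\min\{t,a-t\}/\rho}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A protocol for $f$ solves $f_{T,T'}$ for every pair in Definition~\ref{def:M}. So the lower bound follows from Lemma~\ref{lem:lower}.

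For the upper bound, the players exchange their weights and arrange that $a\le b\le n/2$. If $f$ takes at most one Boolean value on this slice, they stop. Otherwise they compute rough distances for $(\bx,\by)$ and $(\bx,\overline\by)$ and call the smaller one $w$. Except with probability $0.04$, they now know a choice of $\tilde\by\in\{\by,\overline\by\}$ with
\[
\Delta(\bx,\tilde\by)\le w\le2\min\{\Delta,n-\Delta\},\qquad\text{where }\Delta=\Delta(\bx,\by).
\]
If $w=0$, they know $t=|\bx\wedge\by|$. Otherwise, let $k=\lceil A'M(f)+\log(2n)\rceil$ for a large constant $A'$. They obtain $\hat t$ from the first estimator if $w\ge a$, and from the second, applied to $(\bx,\tilde\by)$, if $w<a$. They output the value of $f$ at an intersection size closest to $\hat t$ among those at which $f$ is defined. The total communication is $O(M(f)+\log n)$.

Let $T$ be the table of the input, and let $T'$ be a nearest table in its slice on which $f$ takes the opposite value. Use the notation of Definition~\ref{def:M} for this pair. Any two cells of $T$ add up to a row sum, a column sum, $\Delta$ or $n-\Delta$. Therefore
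\[
n_2\ge\tfrac12\min\{a,\Delta,n-\Delta\}\ge\tfrac14\min\{a,w\}.
\]
By Lemma~\ref{lem:compare} and $M(T,T')\le M(f)$, the hypothesis of the chosen estimator holds with $\rho=n_1/g^2$. Since $\min\{t,a-t\}\le n_1$, the bound~\eqref{eq:guar} gives $|\hat t-t|\le g/10$. The selected intersection size is then within $g/5$ of $t$, so $f$ has the correct value there. The total error is at most $0.14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ghd}]
By Lemma~\ref{lem:lower}, it suffices to give a protocol for $\GHD$ with $O(M)$ bits. Assume $a\le b\le n/2$. The task is to tell $t\le t_-$ from $t\ge t_+$, where $t_+-t_-=g$. Let $k=\lceil A'M\rceil$ for a large constant $A'$.

If $n_2\ge a/8$, run the first estimator. Its hypothesis holds by Lemma~\ref{lem:compare}(i), and $k\ge\log(2b/a)$ because $a\min\{1,\rho\}\ge1$.

If $n_2<a/8$, the pair is diagonal, since every row and column of $T^*$ sums to at least $a$. Choose $\tilde\by\in\{\by,\overline\by\}$ so that the diagonal containing $n_1$ and $n_2$ counts $\Delta(\bx,\tilde\by)$. Both thresholds for this distance are at most $2n_2$. Run the threshold test for $2n_2$ versus $4n_2$. If it reports a large distance, answer accordingly. Otherwise run the second estimator with $w=4n_2<a$. Unless the test erred, its hypothesis holds by Lemma~\ref{lem:compare}(ii).

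In both cases, the players compare $\hat t$ with the midpoint $t_0=(t_-+t_+)/2$. Let $\xi=|t-t_0|\ge g/2$. Then $\min\{t,a-t\}\le n_1+\xi$. Using $n_1\ge g$, the bound~\eqref{eq:guar} gives
\[
|\hat t-t|\le\tfrac1{10}\sqrt{g^2+g\xi}\le\tfrac{\sqrt6}{10}\,\xi<\xi.
\]
So $\hat t$ lies on the correct side of $t_0$. The total error is at most $0.11$.
\end{proof}

\subsection{Lower and upper bounds on Gap Hamming Distance}\label{sec:ghd}

\subsubsection*{Lower bounds}

We use two gadgets, each with an integer parameter $B$. In each, Alice has a set $x\in\cX$, Bob has a set $y\in\cY$, and $Z(x,y)=|x\cap y|$. Pairs with $Z=0$ have a table $G$, and pairs with $Z=1$ have the table $G+D$. Each gadget also has a loss parameter $\Gamma$.
\begin{center}
\begin{tabular}{lccccc}
gadget & universe & $\cX$ & $\cY$ & $G$ & $\Gamma$\\ \hline
indexing & $[2B]$ & singletons & $B$-subsets & $(0,1,B,B-1)$ & $1$\\
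Kneser & $[2B+1]$ & $B$-subsets & $B$-subsets & $(0,B,B,1)$ & $B$
\end{tabular}
\end{center}
For $z\in\bit$, let $\mu_z$ be the uniform distribution on pairs with $Z=z$. Both have uniform marginals.

\begin{theorem}[Smoothness]\label{thm:smooth}
There are absolute constants $A\ge1$ and $B_0\ge2$, with $B_0$ an integer, such that the following holds for either gadget. Let $B\ge B_0$ and let $m,N$ be integers with $1\le m\le N/6000$. Let $\eps=m/(N+1)$ and $\mu=(1-\eps)\mu_0+\eps\mu_1$. Draw $(X,Y)\sim\mu^N$ and put $S=\sum_{j=1}^NZ(X_j,Y_j)$. If $F:\cX^N\times\cY^N\to[0,1]$ has cost at most $(N\ln B)/2400$, then
\[
\big|\E[F\mid S=m]-\E[F\mid S=m-1]\big|\le\frac{A\,\Gamma}{\sqrt m}.
\]
\end{theorem}

We prove this in Section~\ref{sec:smooth} and use it now.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Write $I=\IC(f_{T,T'})$ and $M=M(T,T')$. By symmetry, we may assume that $T^*_{11}=n_1$, and that $n_2$ is $T^*_{10}$ in the aligned case and $T^*_{00}$ in the diagonal case. Exchanging the names of $T$ and $T'$ if necessary, we have $T'=T+gD$, so that
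\[
T=(T^*_{11}-g,\ T^*_{10},\ T^*_{01},\ T^*_{00}-g).
\]
First, $I=\Omega(1)$. To see this, fix $\by$ and let Alice's input be uniform on two strings that give the tables $T$ and $T'$. The transcript predicts her input with probability at least $2/3$, and Fano's inequality applies.

Set $A_2=48000B_0$, $A_3=100A^2A_2$ and $A_1=(A_3B_0^2)^2$.

\medskip\noindent\textbf{Case 1: $g\ge n_1/A_1$.}
Here $\rho\le A_1/g$. So $M=O(n_2/g)$ in the diagonal case, and $M=O((n_2/g)\log(2n_3/n_2))$ in the aligned case. We reduce from {\sc Unique-Disjointness}.

Let $k=\lfloor n_2/g\rfloor-1$, and suppose $k\ge1$. Map an instance $u,v\in\bit^k$ to $(u,\overline u,0^k)$ and $(v,0^k,\overline v)$. The resulting table is $V+|u\wedge v|D$ with $V=(0,k,k,k)$. Since $gV\le T$, the blow-up reduces the instance to $f_{T,T'}$. By Theorem~\ref{thm:udisj} and $I=\Omega(1)$, we get $I=\Omega(n_2/g)$ for every value of $k$.

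It remains to treat aligned pairs with $\ell=\lfloor\log(n_3/n_2)\rfloor\ge1$. We use the Hadamard encoding from~\cite{GKS16}. Let $N=\lfloor n_2/g\rfloor$ and $B=2^\ell$. Split an instance on $N\ell$ bits into blocks $u_j,v_j\in\bit^\ell$. In the $j$th copy of the universe $\bit^{\ell+1}$, Alice takes the singleton $\{(u_j,0)\}$. Bob takes the $B$ vectors whose inner product with $(v_j,1)$ is odd. Under the promise, the table is $V+|u\wedge v|D$ with $V=(0,N,NB,N(B-1))$. We have $gN\le n_2$, $gNB\le n_3$ and $gN(B-1)\le n_3-g$. So again $gV\le T$, and $I=\Omega(N\ell)=\Omega(M)$.

\medskip\noindent\textbf{Case 2: $g<n_1/A_1$.}
In the aligned case, use the indexing gadget with $B=\max\{B_0,\lfloor\Lambda\rfloor\}$. In the diagonal case, use the Kneser gadget with $B=\max\{B_0,\lfloor\Lambda^{1/4}\rfloor\}$. In both cases,
\[
B\le B_0\,n_3/n_2,\qquad \ln B=\Omega(\log(2\Lambda)),\qquad \Gamma^2\le B_0^2\max\{1,\sqrt{n_1}/g\}.
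\]
Define
\[
\tau=\left\lceil\frac{A_3\Gamma^2g^2}{n_1}\right\rceil,\qquad
N=\left\lfloor\frac{n_2}{4B_0\tau}\right\rfloor,\qquad
m=\left\lfloor\frac{n_1}{24000B_0\tau}\right\rfloor.
\]
The bound on $\Gamma^2$ gives $\tau=O(\max\{1,1/\rho\})$. It also gives
\[
A_3\Gamma^2g/n_1\le A_3B_0^2\max\{g/n_1,\,n_1^{-1/2}\}\le A_3B_0^2/\sqrt{A_1}=1,
\]
so $\tau\le g$. Hence $n_1/\tau>A_1$, and therefore
\[
1\le m\le N/6000,\qquad m\ge n_1/(A_2\tau),\qquad N\ge n_2/(8B_0\tau).
\]

Let $V=NG+(m-1)D$. For the indexing gadget $V\le(m,N,NB,NB)$, and for the Kneser gadget $V\le(m,NB,NB,2N)$. In both cases $\tau V\le T^*/2$. Every table $U=T+sD$ with $0\le s\le g$ satisfies $U\ge T^*/2$, because $g\le n_1/2$. So we can blow up $V$ to $U$ with any repetition factor $r\le\tau$.

Let $F$ be given by Corollary~\ref{cor:F}, and suppose that its cost is at most $(N\ln B)/2400$. Concatenate $N$ gadgets, apply the blow-up, and evaluate $F$. The resulting function on $\cX^N\times\cY^N$ obeys the same cost bound. It equals $F(U)$ when $S=m-1$, and $F(U+rD)$ when $S=m$. By Theorem~\ref{thm:smooth},
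\[
|F(U+rD)-F(U)|\le A\Gamma/\sqrt m\qquad(1\le r\le\tau).
\]
We can go from $T$ to $T'$ in $\lceil g/\tau\rceil\le2g/\tau$ such steps. Thus
\[
\frac14\le F(T')-F(T)\le\frac{2g}{\tau}\cdot A\Gamma\sqrt{\frac{A_2\tau}{n_1}}\le2A\sqrt{\frac{A_2}{A_3}}=\frac15,
\]
a contradiction. Hence $I+1=\Omega(N\ln B)=\Omega(M)$. Since $I=\Omega(1)$, we conclude that $I=\Omega(M)$.
\end{proof}

\subsubsection*{Upper bounds}

Both estimators use the following protocol. Its case $w=s$ is the linear-communication intersection bound of Brody et al.~\cite{BCK14}. We include a proof because we also need the case $w<s$.

\begin{lem}\label{lem:diff}
Let $1\le w\le s$ be known integers with $|\bx|+|\by|\le s$ and $\Delta(\bx,\by)\le w$. With $O(w\log(2s/w))$ bits and error at most $0.01$, Alice can learn $\bx\setminus\by$.
\end{lem}
\begin{proof}
Let $w_i=\lfloor1000w2^{-i}\rfloor$. There is a round $i=0,1,\dots$ for each $i$ with $w_i\ge1$. In round $i$, the players hash their current sets into $8s$ buckets with a fresh public random function. Each learns which buckets the other occupies. For this they use fingerprinting with error $2^{-i}/1000$, taking as candidates the occupancy vectors within distance $w_i$ of their own. Each player then deletes those of their own elements that lie in buckets the other does not occupy. Alice outputs the set of elements she deleted. The communication is
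\[
\sum_iO\big(w_i\log(2+s/w_i)+i+1\big)=O(w\log(2s/w)).
\]

Consider the ideal run, in which the occupancy vectors are always learned correctly. Common elements are never deleted, and any other element survives a round with probability at most $1/8$. So the size $d_i$ of the symmetric difference after $i$ rounds satisfies $\E d_i\le w8^{-i}$, and $\Pr[d_i>w_i]\le4^{-i}/1000$. If $d_i\le w_i$ for all $i$, then the candidate lists are valid and the final difference is empty. These failure probabilities and the fingerprinting errors add up to less than $0.01$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est1}]
Let $s=\min\{a,\,1000\lceil k/\log(2b/a)\rceil\}$ and $r=s/a$. The players keep each coordinate with probability $r$, using public coins, and obtain $\bx'$ and $\by'$. We have $s/2\le|\bx'|\le2s$ except with probability $0.005$. This is certain if $r=1$, and otherwise follows from Chebyshev's inequality and $s\ge1000$. If the bound fails, they stop.

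They hash the coordinates into $H=\lceil rb\rceil$ buckets. Alice sends the set of buckets occupied by $\bx'$, which takes $O(s\log(2+H/s))=O(k)$ bits. Bob keeps the set $\by''$ of elements of $\by'$ that lie in these buckets. It contains $\bx'\cap\by$. The expected number of its other elements is at most $rb\cdot2s/H\le2s$. So $|\bx'|+|\by''|\le204s$ except with probability $0.01$. By Lemma~\ref{lem:diff}, Alice learns $\bx'\cap\by$ with $O(s)$ more bits. She announces its size and $|\bx'|$, and the output is $\hat t=a|\bx'\cap\by|/|\bx'|$.

If $r=1$, this is exact. Otherwise $s<a$, and the hypothesis on $k$ forces $\rho<1$ and $s\ge A_0a\rho$. Given its size, $\bx'$ is a uniform subset of $\bx$. So for each size at least $s/2$, the quantity $a|\bx'\cap\by|/|\bx'|$ has mean $t$ and variance at most
\[
\frac{t(a-t)}{s/2}\le\frac{2\min\{t,a-t\}}{A_0\rho}.
\]
Chebyshev's inequality adds at most $200/A_0$ to the failure probability.
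\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est2}]
If $k\ge w\log(2a/w)$, use Lemma~\ref{lem:diff} with $s=3a$ to find $u$ exactly. Otherwise, the hypothesis on $k$ implies
\begin{equation}\label{eq:k}
k\ge A_0\,w\min\{1,\rho\}\log(2\max\{1,\rho\}).
\end{equation}
Let $d=|\by\setminus\bx|$. Then $u+d\le w$, and the players know $\delta=d-u\in[0,w]$. Set
\[
(H,H')=\begin{cases}(8w,\ 8k)&\text{if }k<w,\\ (8w2^{\lceil k/w\rceil},\ 8w2^{\lceil k/w\rceil})&\text{if }k\ge w,\end{cases}
\qquad r=H'/H.
\]
The players hash the coordinates into $H$ buckets and keep the first $H'$ buckets. Let $z_i$ be Alice's count minus Bob's count in bucket $i$. Common elements cancel, so $z$ is determined by $u$ positive and $d$ negative balls, thrown independently and uniformly.

\emph{Recovering $z$.} We have $\E\|z\|_1\le rw=\min\{k,w\}$. So $\|z\|_1\le\ell:=100\min\{k,w\}$ except with probability $0.01$. At most $2^\ell\binom{H'+\ell}{\ell}=2^{O(k)}$ integer vectors have $\ell_1$ norm at most $\ell$. Thus Bob learns $z$ from an $O(k)$-bit fingerprint of Alice's counts, with error $0.01$. He computes
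\[
J=\sum_{i\le H'}\max\{z_i,0\}.
\]

\emph{The mean.} Let $\varphi(v)$ be the expectation of $J$ for $v$ positive and $v+\delta$ negative balls. Adding one ball of each sign changes $z_1$ by $+1$ or by $-1$, each with probability $\frac1H(1-\frac1H)$. The second difference of $\max\{z,0\}$ is the indicator of $z=0$. Hence, for $0\le v<w$,
\[
\varphi(v+1)-\varphi(v)=\frac{H'}H\Big(1-\frac1H\Big)\Pr[z_1=0]\ge r\Big(1-\frac1H\Big)^{2v+\delta+1}\ge\frac r2.
\]
Bob chooses $\hat u\in\{0,\dots,w\}$ to minimize $|\varphi(\hat u)-J|$. Then $|\hat u-u|\le4|J-\varphi(u)|/r$. He can announce $\hat u$ by sending $J\le\ell$.

\emph{The variance.} By the Efron--Stein inequality, $\Var J$ is at most half the sum, over balls, of the expected squared change in $J$ when that ball is thrown again. Each such change is at most $1$ in absolute value. A negative ball matters only if its old or new bucket is kept and holds a positive ball, which has probability at most $2ru/H$. A positive ball matters only if its old or new bucket is kept, which has probability at most $2r$. When $r=1$, it matters only if one of these two buckets holds a negative ball, which has probability at most $2d/H$.

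If $k<w$, we obtain $\Var J\le2ur$. Here~\eqref{eq:k} gives $r\ge A_0\rho$, so $\E(\hat u-u)^2\le32u/(A_0\rho)$. If $k\ge w$, we obtain $\Var J\le2ud/H$, so $\E(\hat u-u)^2\le4u2^{-k/w}$. By~\eqref{eq:k}, $2^{-k/w}\le w/k\le1/(A_0\rho)$ when $\rho\le1$, and $2^{-k/w}\le(2\rho)^{-A_0}\le1/(A_0\rho)$ when $\rho>1$. In all cases, Markov's inequality bounds the total failure probability by $0.02+3200/A_0<0.1$.
\end{proof}

\section{Smoothness of Sums of Gadgets}\label{sec:smooth}

In this section we prove Theorem~\ref{thm:smooth}. Fix a gadget and the parameters of the theorem, and write $Z_j=Z(X_j,Y_j)$. Let $C=(N\ln B)/2400$ and $K=\sqrt B/8$. We choose $B_0$ so large that for all $B\ge B_0$,
\begin{equation}\label{eq:K}
C+3N\le(N\ln K)/600.
\end{equation}
Note that $\eps\le1/6000$. Since $\mu_0$ and $\mu_1$ have the same marginals,
\[
\mu(y\mid x)=(1-\eps)\mu_0(y\mid x)+\eps\mu_1(y\mid x),
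\]
and likewise for $\mu(x\mid y)$.

\subsection{Cycles in a single gadget}

Consider a distribution of the form $p(x,y)\propto\mu(x,y)u(x)v(y)$, with $u,v\ge0$. Its conditional distributions are
\[
p(y\mid x)=\mu(y\mid x)\frac{v(y)}{\bar v(x)},\qquad p(x\mid y)=\mu(x\mid y)\frac{u(x)}{\bar u(y)},
\]
where $\bar v(x)=\sum_y\mu(y\mid x)v(y)$ and $\bar u(y)=\sum_x\mu(x\mid y)u(x)$.

An \emph{edge} is a pair in the support of $p$. An edge $(x,y)$ is \emph{light} if
\[
Z(x,y)=0,\qquad v(y)\le K\bar v(x),\qquad u(x)\le K\bar u(y),
\]
and \emph{heavy} otherwise. A \emph{walk} is a tuple $(x,y,x',y')$ such that $(x,y)$, $(x',y)$ and $(x',y')$ are edges. The random walk \emph{rooted at $x$} draws $y\sim p(\cdot\mid x)$, then $x'\sim p(\cdot\mid y)$, then $y'\sim p(\cdot\mid x')$. The random walk \emph{rooted at $y$} draws $x,x'\sim p(\cdot\mid y)$ independently, then $y'\sim p(\cdot\mid x')$. Roots are always in the support of the corresponding marginal of $p$.

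\begin{lem}\label{lem:local}
For every such $p$, there is a set $\cG$ of walks with the following properties.
\begin{enumerate}
\item[(a)] For each walk in $\cG$, its three edges have $Z=0$, and $(x,y')$ is an edge with $Z(x,y')=1$.
\item[(b)] For all $x$ and $y'$, the walk rooted at $x$ lies in $\cG$ and ends at $y'$ with probability at most $(\Gamma/\eps)\,p(y'\mid x)$.
\item[(c)] For all $y$, the walk rooted at $y$ lies in $\cG$ with probability at least $1/8-h$, where $h$ is the probability that one of its three edges is heavy.
\end{enumerate}
\end{lem}

\begin{proof}
In any walk $u(x)v(y')>0$, so $(x,y')$ is an edge whenever $Z(x,y')=1$. In that case
\begin{equation}\label{eq:close}
p(y'\mid x)=\eps\,\mu_1(y'\mid x)\,v(y')/\bar v(x).
\end{equation}

\noindent\textbf{The Kneser gadget.} Let $\cG$ consist of the walks with three light edges, $x'\ne x$ and $y'\ne y$. For such a walk, $x'$ is obtained from $x$ by replacing some $e\in x$ with the one element outside $x\cup y$. So $e$ is the one element outside $x'\cup y$. Since $y'\ne y$ is disjoint from $x'$, it is obtained from $y$ by replacing some element with $e$. Thus $x\cap y'=\{e\}$, which proves (a).

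Since the middle edge $(x',y)$ is light, a walk in $\cG$ has probability
\begin{align*}
p(y\mid x)p(x'\mid y)p(y'\mid x')
&=\mu(y\mid x)\mu(x'\mid y)\mu(y'\mid x')\cdot\frac{v(y')}{\bar v(x)}\cdot\frac{v(y)}{\bar v(x')}\cdot\frac{u(x')}{\bar u(y)}\\
&\le K^2\,\mu_0(y\mid x)\mu_0(x'\mid y)\mu_0(y'\mid x')\cdot\frac{v(y')}{\bar v(x)}.
\end{align*}
The sum of $\mu_0(y\mid x)\mu_0(x'\mid y)\mu_0(y'\mid x')$ over all $y,x'$ is a probability distribution on $y'$. By symmetry, it gives the same mass to all $y'$ with $Z(x,y')=1$. That mass is therefore at most $\mu_1(y'\mid x)$. Together with~\eqref{eq:close} and $K^2\le B$, this proves (b).

For (c), condition on a light middle edge. Then $x=x'$ has probability $p(x'\mid y)\le K/(B+1)$, and $y'=y$ has probability $p(y\mid x')\le K/(B+1)$. So the walk lies in $\cG$ with probability at least $1-h-2K/B\ge3/4-h$.

\medskip\noindent\textbf{The indexing gadget.} Identify singletons with elements of $[2B]$. Let $\cG$ consist of the walks with three light edges, $\bar v(x)\le\bar v(x')$ and $x\in y'$. Property (a) is clear. For a walk in $\cG$ we have $\mu_0(y'\mid x')=\mu_1(y'\mid x)=2/|\cY|$. So by~\eqref{eq:close},
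\[
p(y'\mid x')\le\frac2{|\cY|}\cdot\frac{v(y')}{\bar v(x)}=\frac{p(y'\mid x)}{\eps}.
\]
Averaging over $y$ and $x'$ proves (b).

For (c), again condition on a light middle edge $(x',y)$. Then $x$ and $y'$ are independent. Define
\[
s(x)=p(x\mid y)\,\one[(x,y)\text{ light},\ \bar v(x)\le\bar v(x')],\qquad
q(y')=p(y'\mid x')\,\one[(x',y')\text{ light}].
\]
Both have total mass at most $1$, and lightness gives $s\le K/B$ and $q\le2K/|\cY|$. Let $\chi(x,y')=2\cdot\one[x\in y']-1$. For a uniform $y'\in\cY$, the signs at two distinct points have correlation $-1/(2B-1)$. Hence
\[
\E_{y'}\Big(\sum_xs(x)\chi(x,y')\Big)^2\le2\sum_xs(x)^2\le\frac{2K}B.
\]
By Cauchy--Schwarz,
\[
\Big|\sum_{x,y'}s(x)q(y')\chi(x,y')\Big|\le\Big(\frac{2K}{|\cY|}\Big)^{1/2}\Big(|\cY|\cdot\frac{2K}B\Big)^{1/2}=\frac{2K}{\sqrt B}=\frac14.
\]
So the conditional probability of $\cG$ is at least $\frac12(\sum s)(\sum q)-\frac18$. Averaging over $x'$ gives
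\[
\Pr[\cG]\ge\tfrac12\Pr[\text{all three edges are light and }\bar v(x)\le\bar v(x')]-\tfrac18.
\]
Since $x$ and $x'$ are independent and identically distributed, $\Pr[\bar v(x)\le\bar v(x')]\ge1/2$. Thus $\Pr[\cG]\ge\frac12(\frac12-h)-\frac18\ge\frac18-h$.
\end{proof}

\subsection{The characteristic function in a rectangle}

Fix a rectangle $\cR=\cA\times\cB$ with $\mu^N(\cR)>0$. In this subsection, $(X,Y)$ has the distribution $\nu=\nu_\cR$ obtained by conditioning $\mu^N$ on $\cR$. Let
\[
W_j=(X_{>j},Y_{<j}).
\]
For each value $\omega$ of $W_j$, let $p_{j,\omega}$ be the distribution of $(X_j,Y_j)$ given $W_j=\omega$. It has the form $p_{j,\omega}(x,y)\propto\mu(x,y)u(x)v(y)$, where
\[
u(x)=\mu^N(X\in\cA\mid X_j=x,\,W_j=\omega),\qquad v(y)=\mu^N(Y\in\cB\mid Y_j=y,\,W_j=\omega).
\]
Indeed, under $\mu^N$ and given $(W_j,X_j,Y_j)$, the remaining variables $X_{<j}$ and $Y_{>j}$ are independent, and their distributions depend only on $W_j$. For the same reason,
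\begin{equation}\label{eq:cond}
\nu(Y_j=y\mid X,Y_{<j})=p_{j,W_j}(y\mid X_j),\qquad
\nu(X_j=x\mid Y,X_{>j})=p_{j,W_j}(x\mid Y_j).
\end{equation}

A \emph{family} $\psi$ assigns to each $(j,\omega)$ a function $\psi_{j,\omega}$ from the edges of $p_{j,\omega}$ to $[0,1]$. Its \emph{sum} is the random variable
\[
\Sigma\psi=\sum_{j=1}^N\psi_{j,W_j}(X_j,Y_j).
\]
Resampling one end of an edge gives two new families. Omitting the index $(j,\omega)$, they are
\[
(P\psi)(x,y)=\sum_{\tilde y}p(\tilde y\mid x)\psi(x,\tilde y),\qquad
(Q\psi)(x,y)=\sum_{\tilde x}p(\tilde x\mid y)\psi(\tilde x,y).
\]
Two families are \emph{adjacent} if one is obtained from the other by applying $P$ or $Q$.

\begin{lem}[Resampling]\label{lem:resample}
If $\psi$ and $\psi'$ are adjacent and $\lambda\ge0$, then $\Sigma\psi'+2\lambda\le2(\Sigma\psi+2\lambda)$ except with probability $e^{-\lambda}$.
\end{lem}
\begin{proof}
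Expose $X$, and then $Y_1,\dots,Y_N$ in order. By~\eqref{eq:cond}, the $j$th term of $\Sigma P\psi$ is the conditional expectation of the $j$th term of $\Sigma\psi$ just before $Y_j$ is exposed. A random variable $\zeta\in[0,1]$ satisfies $\E e^{-\zeta}\le e^{-\E\zeta/2}$ and $\E e^{\zeta/2}\le e^{\E\zeta}$. Hence
\[
\E\exp\big(\tfrac12\Sigma P\psi-\Sigma\psi\big)\le1,\qquad
\E\exp\big(\tfrac12\Sigma\psi-\Sigma P\psi\big)\le1.
\]
Markov's inequality gives the claim for $\psi$ and $P\psi$, in both directions. For $Q$, expose $Y$, and then $X_N,\dots,X_1$.
\end{proof}

The next lemma adapts the coordinate-by-coordinate argument of~\cite{RY22}.

\begin{lem}\label{lem:fourier}
For each $\theta\in[-\pi,\pi]$ there is a family $\kappa$ such that
\[
|\E_\nu e^{i\theta S}|^2\le\E_\nu\exp(-\Sigma P\kappa).
\]
Moreover, for every $(j,\omega)$ and every walk that satisfies Lemma~\ref{lem:local}(a),
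\begin{equation}\label{eq:cycle}
\kappa(x,y)+\kappa(x',y)+\kappa(x',y')+\kappa(x,y')\ge\frac{\theta^2}{4\pi^2}.
\end{equation}
\end{lem}
\begin{proof}
Let $\Phi_j=\E_\nu[e^{i\theta(Z_j+\dots+Z_N)}\mid X,Y_{<j}]$ and $\Phi_{N+1}=1$. The distribution of $Y_{\ge j}$ given $(X,Y_{<j})$ does not depend on $X_{<j}$. So $\Phi_j$ is a function of $(W_j,X_j)$, and $\Phi_{j+1}$ is a function of $(W_j,Y_j)$. Fix $W_j=\omega$ and write these as $\Phi_j(x)$ and $\Phi_{j+1}(y)$. Let $\alpha(x)$ and $\beta(y)$ be their arguments, with $\arg0=0$. Define
\[
\phi(x,y)=\theta Z(x,y)+\beta(y)-\alpha(x),\qquad\kappa_{j,\omega}(x,y)=\|\phi(x,y)\|^2/\pi^2,
\]
where $\|\cdot\|$ is the distance to the nearest multiple of $2\pi$.

By~\eqref{eq:cond}, $\Phi_j(x)=\sum_yp(y\mid x)e^{i\theta Z(x,y)}\Phi_{j+1}(y)$. Multiplying by $e^{-i\alpha(x)}$ and taking real parts gives
\[
|\Phi_j(x)|=\sum_yp(y\mid x)\,|\Phi_{j+1}(y)|\cos\phi(x,y).
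\]
We have $\max\{\cos\phi,0\}^2\le1-\|\phi\|^2/\pi^2$ for all real $\phi$. So by Cauchy--Schwarz,
\[
|\Phi_j|^2\le\big(1-(P\kappa)_{j,W_j}(X_j,Y_j)\big)\cdot\E\big[|\Phi_{j+1}|^2\mid X,Y_{<j}\big].
\]
The first factor does not depend on $Y_j$, and so is determined by $(X,Y_{<j})$. Backward induction on $j$ gives $\E|\Phi_1|^2\le\E\exp(-\Sigma P\kappa)$. Also $|\E e^{i\theta S}|^2\le\E|\Phi_1|^2$.

For a walk as in Lemma~\ref{lem:local}(a), the terms $\alpha$ and $\beta$ cancel around the cycle:
\[
\phi(x,y')-\phi(x,y)+\phi(x',y)-\phi(x',y')=\theta.
\]
So the four values of $\|\phi\|$ sum to at least $|\theta|$, and~\eqref{eq:cycle} follows by Cauchy--Schwarz.
\end{proof}

Let $\eta$ be the family that indicates heavy edges. We now show that the characteristic function is small unless heavy edges are common.

\begin{lem}\label{lem:rect}
Let $\theta\in[-\pi,\pi]$ and $\lambda=\theta^2\eps N/(10^6\Gamma)$. Then
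\[
|\E_\nu e^{i\theta S}|^2\le11e^{-\lambda}+\nu(\Sigma\eta>N/200).
\]
\end{lem}
\begin{proof}
Let $\kappa$ be given by Lemma~\ref{lem:fourier}. For each $(j,\omega)$, apply Lemma~\ref{lem:local} to $p_{j,\omega}$. Let $\gamma(x,y)$ be the probability that $(x,y,x',y')\in\cG$, where $x'\sim p(\cdot\mid y)$ and $y'\sim p(\cdot\mid x')$. This defines a family $\gamma$. The probability of $\cG$ is $P\gamma$ for the walk rooted at $x$, and $Q\gamma$ for the walk rooted at $y$. Part (c) of Lemma~\ref{lem:local} and a union bound give, pointwise,
\begin{equation}\label{eq:many}
\tfrac18\le Q\gamma+2Q\eta+QP\eta.
\end{equation}
Next, multiply~\eqref{eq:cycle} by the indicator of $\cG$ and average over the walk rooted at $x$. The three edges of the walk contribute at most $P\kappa$, $PQ\kappa$ and $PQP\kappa$. By part (b), the closing edge $(x,y')$ contributes at most $(\Gamma/\eps)P\kappa$. Since $\Gamma/\eps\ge1$, we obtain, pointwise,
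\begin{equation}\label{eq:charge}
\frac{\theta^2\eps}{4\pi^2\Gamma}\,P\gamma\le2P\kappa+PQ\kappa+PQP\kappa.
\end{equation}

Apply Lemma~\ref{lem:resample} along each of the ten arrows in the chains
\begin{gather*}
\eta\to Q\eta,\qquad\eta\to P\eta\to QP\eta,\qquad P\gamma\to\gamma\to Q\gamma,\\
P\kappa\to\kappa\to Q\kappa\to PQ\kappa,\qquad P\kappa\to QP\kappa\to PQP\kappa.
\end{gather*}
Except with probability $10e^{-\lambda}$, each arrow at most doubles the sum of the family plus $2\lambda$. Suppose that this holds and that $\Sigma\eta\le N/200$. Summing~\eqref{eq:many} over $j$ gives
\[
N/8\le4(\Sigma P\gamma+2\lambda)+8(\Sigma\eta+2\lambda)\le4\Sigma P\gamma+N/25+24\lambda.
\]
Since $\lambda\le N/1000$, it follows that $\Sigma P\gamma\ge N/100$. Summing~\eqref{eq:charge} now gives
\[
\frac{10^6\lambda}{400\pi^2}=\frac{\theta^2\eps N}{400\pi^2\Gamma}\le(2+8+4)(\Sigma P\kappa+2\lambda).
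\]
The left side is at least $250\lambda$, so $\Sigma P\kappa\ge\lambda$. The claim follows from Lemma~\ref{lem:fourier}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

Write $F=\sum_\cR w_\cR\one_\cR$ with $\sum_\cR w_\cR\le e^C$, and put $q_\cR=w_\cR\,\mu^N(\cR)$. Rectangles with $q_\cR=0$ can be ignored. Since $F\le1$, we have $\sum_\cR q_\cR=\E F\le1$. We first check that heavy edges are rare on average over the rectangles. Here $\eta$ is defined separately for each rectangle.

\begin{lem}\label{lem:heavy}
$\sum_\cR q_\cR\,\nu_\cR(\Sigma\eta>N/200)\le5e^{-N/600}$.
\end{lem}
\begin{proof}
Define the \emph{weight} of an event, which may depend on $\cR$, to be $\sum_\cR q_\cR\nu_\cR(\text{event})$. An edge is heavy for one of three reasons. We show that each reason applies to at most $N/600$ coordinates, outside events of small weight.

The coordinates with $Z_j=1$ number $S$. Since $F\le1$, the event $S>N/600$ has weight at most
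\[
\mu^N(S>N/600)\le e^{-N/300}\,\E_{\mu^N}e^{2S}\le\exp\big(-N/300+(e^2-1)\eps N\big)\le e^{-N/600}.
\]

Next fix $\cR=\cA\times\cB$, and let $r_j=v(Y_j)/\bar v(X_j)$, where $v$ and $\bar v$ are those of $p_{j,W_j}$. By~\eqref{eq:cond}, $r_j=\nu(Y_j\mid X,Y_{<j})/\mu(Y_j\mid X_j)$. Therefore
\[
\prod_jr_j=\frac1{\mu^N(\cB\mid X)},\qquad\E_\nu[1/r_j\mid X,Y_{<j}]\le1.
\]
The second fact gives $\E_\nu\prod_j\max\{1,1/r_j\}\le2^N$. So the event $\prod_j\max\{1,1/r_j\}>e^{2N}$ has weight at most $e^{-N}$. The inputs in $\cR$ with $\mu^N(\cB\mid X)<e^{-C-N}$ have $\mu^N$-measure at most $e^{-C-N}$. So this event has weight at most $\sum_\cR w_\cR e^{-C-N}\le e^{-N}$. Outside these two events,
\[
K^{|\{j:\,r_j>K\}|}\le\prod_j\max\{1,r_j\}=\prod_jr_j\cdot\prod_j\max\{1,1/r_j\}\le e^{C+3N}.
\]
By~\eqref{eq:K}, at most $N/600$ coordinates have $r_j>K$.

The same argument applies to $u(X_j)/\bar u(Y_j)$, with the players exchanged and the coordinates reversed. The total exceptional weight is at most $e^{-N/600}+4e^{-N}$.
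\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We have $\E[Fe^{i\theta S}]=\sum_\cR q_\cR\,\E_{\nu_\cR}e^{i\theta S}$. Let $\lambda$ be as in Lemma~\ref{lem:rect}, and recall that $\lambda\le N/1000$. By Cauchy--Schwarz and Lemmas~\ref{lem:rect} and~\ref{lem:heavy},
\[
\big|\E[Fe^{i\theta S}]\big|^2\le\sum_\cR q_\cR\,|\E_{\nu_\cR}e^{i\theta S}|^2\le16\exp\Big(-\frac{\theta^2\eps N}{10^6\Gamma}\Big).
\]
Fourier inversion, together with $|e^{i\theta}-1|\le|\theta|$ and $\eps N\ge m/2$, gives
\[
\big|\E[F\one_{S=m}]-\E[F\one_{S=m-1}]\big|\le\frac1{2\pi}\int_{-\pi}^{\pi}4|\theta|\exp\Big(-\frac{\theta^2m}{4\cdot10^6\Gamma}\Big)\,d\theta=O\Big(\frac\Gamma m\Big).
\]
The variable $S$ is binomial with parameters $N$ and $\eps=m/(N+1)$. So $m-1$ and $m$ are equally likely, and they are its most likely values. Since $\Var S\le m$, Chebyshev's inequality puts mass at least $3/4$ on at most $5\sqrt m$ integers. Hence
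\[
\Pr[S=m-1]=\Pr[S=m]\ge\frac1{7\sqrt m}.
\]
Dividing by this probability gives the bound $O(\Gamma/\sqrt m)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We determined the information complexity and the randomized communication complexity of every permutation-invariant function up to a constant factor and an additive $O(\log n)$ (Theorem~\ref{thm:main}). For {\sc Gap-Hamming-Distance} no additive term is needed (Theorem~\ref{thm:ghd}). We made no attempt to optimize the constants, which are large. The following questions remain.

\begin{itemize}
\item {[\textbf{The additive term}]} An arbitrary problem on $\log n$ bits can be encoded in the two weights. As observed in~\cite{GKS16}, this ties the additive term to the compression of general protocols. What is the smallest additive term for functions that are defined on a single slice?

\item {[\textbf{Larger alphabets}]} Huang and Ye~\cite{HY26} handle every fixed alphabet up to a quadratic gap and a logarithmic factor. Is there a constant-factor formula in that setting? The tables of a slice then have several degrees of freedom, and further gadgets may be needed.

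\item {[\textbf{Rounds}]} The protocol of Lemma~\ref{lem:diff} is interactive. What replaces~\eqref{eq:M} when the number of rounds is bounded?
\end{itemize}

\end{document}
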